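\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]

\title{Planar Nikodym-type sets without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Chen, Guo, Shen, Yang and Zahl \cite{Source} recently determined which analytic families of plane curves admit Nikodym-type sets. They prove non-existence with a variable coefficient form of the Bourgain--Demeter--Guth decoupling theorem, and existence with a nonlinear prescribed projection theorem and a theorem of Wisewell.

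We give a short proof of the full characterization that uses none of these results. The main step bounds the number of polynomial graphs along which an oscillating function has a large average. It needs only Plancherel's theorem, Lagrange interpolation and the chain rule for Shannon entropy. Existence comes from a single Venetian blind construction, which we carry out in full.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}
Nikodym \cite{Nik27} showed that a planar null set can contain a punctured segment through almost every point of a square. Circles behave differently: by work of Bourgain \cite{Bou86} and Marstrand \cite{Mar87}, the centers of the circles that meet a given null set in positive length form a null set. Chang, Chen, Guo, Shen, Yang and Zahl \cite{Source} found the dividing line between these two behaviors among all analytic families of curves. The purpose of this paper is to give an elementary proof of their theorem. We keep their terminology.

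Throughout, $I\subset\RR$ is a compact interval of positive length, $W\subset\RR^2\times\RR^d$ is non-empty and open, and $\gamma$ is a real analytic function on a neighbourhood of $I\times W$. Points of $W$ are written $(z,u)$, and $\pi(z,u)=z$. The \emph{family of plane curves} $\Gamma$ defined by $\gamma$ assigns to each $z$ the graphs
\[
\beta_{z,u}=\{(t,\gamma(t,z,u))\colon t\in I\},\qquad (z,u)\in W.
\]
Thus $\gamma=z_2+u(t-z_1)$ gives lines through $z$, and $\gamma=z_2+\sqrt{u^2-(t-z_1)^2}$ gives circular arcs centered at $z$.

\begin{definition}
For a Borel set $E\subset\RR^2$, let $\cF^\gamma(E)$ be the set of $z$ such that $\cH^1(\beta_{z,u}\cap E)>0$ for some $u$. The family $\Gamma$ \emph{admits Nikodym sets} if there is a Borel null set $E$ for which $\cF^\gamma(E)$ contains a Borel set of positive measure.
\end{definition}

\subsection{Curve reuse and foliations}
A line is assigned to each of its points, whereas a circle has one center. The next definition records this distinction.

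\begin{definition}
Given a curve $\beta$, put $\hat\beta=\{(z,u)\in W\colon\beta_{z,u}=\beta\}$ and $\beta^*=\pi(\hat\beta)$; both sets are $\sigma$-compact. The curve is \emph{reused} if $\cH^1(\beta^*)>0$, and \emph{locally reused near} $(z,u)$ if $\cH^1(\pi(\hat\beta\cap W^\circ))>0$ for all open neighbourhoods $W^\circ$ of $(z,u)$. The family $\Gamma$ has \emph{massive curve reuse} if $|\beta^*|>0$ for some $\beta$.
\end{definition}

Reuse alone does not produce Nikodym sets. If $\gamma=z_2$, then all curves are reused, but they foliate a region of the plane and Fubini's theorem applies. Such families have to be set aside.

\begin{definition}
Let $\cV$ be a countable set of smooth vector fields on $\RR^2$. A curve $\beta$ is \emph{covered} by $\cV$ if, at $\cH^1$-almost every point of $\beta$, some member of $\cV$ is non-zero and tangent to $\beta$. Put
\[
Q^\gamma(\cV)=\{z\colon \text{for some $u$, the curve $\beta_{z,u}$ is locally reused near $(z,u)$ and not covered by $\cV$}\}.
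\]
The family $\Gamma$ has \emph{local curve reuse not covered by foliations} if $Q^\gamma(\cV)$ contains a set of positive measure for every $\cV$.
\end{definition}

\subsection{The characterization}
The following two results are Theorems 1.4 and 1.5 of \cite{Source}. There, $\gamma$ is assumed to be analytic near $I\times\overline W$ in the first, and $W$ is assumed to be bounded in the second. We will not need these assumptions.

\begin{theorem}\label{thm:main}
$\Gamma$ admits Nikodym sets if and only if it has massive curve reuse or local curve reuse not covered by foliations.
\end{theorem}

The second result turns this into a rank computation. The \emph{point rank} at $(z,u)$ is the dimension of the space of functions on $I$ spanned by $\partial_{u_1}\gamma(\cdot,z,u),\dots,\partial_{u_d}\gamma(\cdot,z,u)$. The \emph{curve rank} is the dimension of the space spanned by these functions together with $\partial_{z_1}\gamma(\cdot,z,u)$ and $\partial_{z_2}\gamma(\cdot,z,u)$.

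\begin{theorem}\label{thm:ranks}
Suppose that the point rank and the curve rank take constant values $m_p$ and $m_c$ on $W$.
\begin{enumerate}[(A)]
\item If $m_c=m_p+2$, then no curve is reused, and $\Gamma$ does not admit Nikodym sets.
\item If $m_c=m_p+1$, then each $\beta_{z,u}$ is locally reused near $(z,u)$, and there is no massive curve reuse. Moreover:
\begin{enumerate}[(i)]
\item if $m_p=0$, then one countable set of vector fields covers every curve, and $\Gamma$ does not admit Nikodym sets;
\item if $m_p>0$, then $\Gamma$ has local curve reuse not covered by foliations, and it admits Nikodym sets.
\end{enumerate}
\item If $m_c=m_p$, then $\Gamma$ has massive curve reuse, and it admits Nikodym sets.
\end{enumerate}
In Cases (A) and (B)(i), the whole set $\cF^\gamma(E)$ is null whenever $E$ is null.
\end{theorem}

The hard case is (A), which contains the theorem of Bourgain and Marstrand. We deduce it from a statement about smooth curves. Let $X\subset\RR^m$. We say that a family $(g_x)_{x\in X}$ of real functions on $I$ has \emph{finite type} if it is bounded in $C^j(I)$ for every $j$, and there are $r$ and $C$ such that
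\begin{equation}\label{eq:type}
|x-x'|\le C\max_{0\le j\le r}\big|g_x^{(j)}(t)-g_{x'}^{(j)}(t)\big|\qquad\text{for all }x,x'\in X,\ t\in I.
\end{equation}

\begin{theorem}\label{thm:dim}
Let $(g_x)_{x\in X}$ have finite type, and let $E\subset\RR^2$ be a Borel null set. The set of $x\in X$ for which the graph of $g_x$ meets $E$ in positive length has Hausdorff dimension at most $1$.
\end{theorem}

\subsection{Earlier work and the present proof}
Sogge \cite{Sog91} and Mockenhaupt, Seeger and Sogge \cite{MSS92} extended Bourgain's theorem to three-parameter families with cinematic curvature. Families with more parameters were studied in \cite{CGY23,LLO25,Zah26}. In \cite{Source}, Case (A) follows from a local smoothing estimate. That estimate rests on the decoupling theorem for the moment curve \cite{BDG16}, in a conical, variable coefficient form taken from \cite{LLO25}.

Theorem \ref{thm:dim} has several precedents. For circles it is due to Wolff \cite{Wol00}. When $g_x$ is linear in $x$, it is a restricted projection theorem; see Harris \cite{Har22} and Jeon and Oh \cite{JO26}, the latter building on Gan, Guo and Wang \cite{GGW22}. For cinematic families it can be derived from the local smoothing estimate of \cite{Source}. All of these arguments use decoupling inequalities.

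Our contribution is a direct proof. In outline, it runs as follows. Let $F(t,y)$ oscillate at unit scale in $y$. We want to count the polynomials $P$ of degree at most $k$ along which $F$ has a large average. Suppose that we know $P$ on an interval $J$, up to an error $K^2$. On a subinterval $K$ times shorter, we then know $P$ up to an affine function and a bounded error. If we are also given the missing $2\log K$ bits of one value $P(t)$, the $L^2$ estimate for \emph{lines} nearly determines the slope $P'(t)$. Slopes at $k$ points of $J$ in turn determine $P$, up to the same error $K^2$, on an interval $K^{1/k}$ times longer than $J$. We repeat this until we reach the unit interval. The missing bits of $P(t)$ are the same at every scale, so their cost telescopes, and we pay for them only $O_k(1)$ times.

Several of the ideas involved are borrowed. Summing conditional entropies over scales is familiar from Hochman and Shmerkin \cite{HS12} and from Tao's entropy decrement argument \cite{Tao16}. The particular telescoping used here was suggested by the product structure of conditional measures in the work of Einsiedler and Katok \cite{EK03}. Alternating an $L^2$ estimate with a transversality estimate is also the scheme of Bourgain and Demeter \cite{BD15}. Approximation of the curves by polynomials of high degree appears in \cite{Zah26}. Oliveira and Ramos \cite{OR26} have recently used entropy, in a different way, to prove decoupling for the paraboloid in $\RR^3$.

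For Case (B)(ii), the proof in \cite{Source} splits into two subcases. One is handled by Wisewell's theorem \cite{Wis04}, and the other by the prescribed projection theorem of \cite{CFMMT}. We treat both at once with Venetian blinds. This technique goes back to \cite{Dav52,Fal86}, and our way of controlling the length of the blinds is the one used in \cite{CFMMT}; see also \cite{CMT23}. Taking level curves as the slats keeps the construction short and removes the need for an angle monotonicity condition.

The reduction to constant rank and the arguments about foliations follow \cite{Source} in substance, and we include their proofs. Apart from textbook facts, the only result quoted in the proofs of Theorems \ref{thm:main}--\ref{thm:dim} is analytic cell decomposition. It is needed only to pass from Theorem \ref{thm:ranks} to Theorem \ref{thm:main}.

\subsection{Structure of the paper}
Section \ref{sec:entropy} contains the counting argument and the proof of Theorem \ref{thm:dim}, and Section \ref{sec:blinds} contains the Venetian blind construction. Section \ref{sec:tame} cuts a family into pieces of constant rank, and Section \ref{sec:normal} puts each piece in a normal form. Theorems \ref{thm:ranks} and \ref{thm:main} are proved in Sections \ref{sec:ranks} and \ref{sec:main}. Appendix \ref{sec:max} shows that the counting argument also replaces decoupling in the maximal function theorem of \cite{Source}.

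\section{Entropy and large averages along curves}\label{sec:entropy}
Fix a real function $\psi\in C_c^\infty(\RR)$ with $\int\psi=0$, and put $\psi_\lambda(y)=\lambda\psi(\lambda y)$. For a function $f(t,y)$, the convolution $f*\psi$ is always taken in the variable $y$ alone. This section is built around the following estimate.

\begin{proposition}\label{prop:count}
For every $k\ge2$ and $\eps>0$ there is $C=C(k,\eps,\psi)$ with the following property. Let $\lambda\ge2$ and $0<\alpha\le1$, and let $f\colon[0,1]\times\RR\to[-1,1]$ be Borel. Let $S$ be a set of real polynomials of degree at most $k$ that is $1$-separated in $L^\infty[0,1]$, and suppose that
\[
\|P'\|_{L^\infty[0,1]}\le\lambda\qquad\text{and}\qquad\int_0^1(f*\psi)(t,P(t))\,dt\ge\alpha\qquad\text{for all }P\in S.
\]
Then $\#S\le C\alpha^{-C}\lambda^\eps\|f\|_1$.
\end{proposition}

\subsection{An $L^2$ estimate for lines}
The cancellation of $\psi$ is used only in the next lemma. It is a form of the classical half-derivative gain for the X-ray transform.

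\begin{lemma}\label{lem:lines}
If $f\colon[0,1]\times\RR\to[-1,1]$ is Borel and $K\ge2$, then
\[
\int_0^1\int_{-K}^K\Big|\int_0^1(f*\psi)(s,c(s-t))\,ds\Big|^2dc\,dt\lesssim_\psi\log K.
\]
\end{lemma}

\begin{proof}
Put $Af(b,c)=\int_0^1(f*\psi)(s,b+cs)\,ds$. Suppose for the moment that $f$ has bounded support. The Fourier transform of $Af$ in $b$ is $\hat\psi(\xi)\int_0^1\hat f(s,\xi)e^{2\pi ics\xi}\,ds$. Plancherel's theorem, first in $b$ and then in $c$, gives
\[
\|Af\|_2^2=\int_\RR\frac{|\hat\psi(\xi)|^2}{|\xi|}\int_0^1|\hat f(s,\xi)|^2\,ds\,d\xi\lesssim\|f\|_2^2,
\]
because $\hat\psi(0)=0$.

Now let $f$ be arbitrary and $R\ge1$. On the square $|b|,|c|\le2R$, the function $Af$ depends only on the values of $f$ in a strip $|y|\lesssim R$. Hence the integral of $|Af|^2$ over this square is $O(R)$. Substituting $b=-ct$, we get
\[
\int_{R\le|c|\le2R}\int_0^1|Af(-ct,c)|^2\,dt\,dc\le\frac1R\iint_{|b|,|c|\le2R}|Af(b,c)|^2\,db\,dc\lesssim1.
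\]
Sum over dyadic $R\le K$. The range $|c|\le1$ contributes $O(1)$, since $Af$ is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}
We may assume that $S$ is finite and non-empty and that $\|f\|_1<\infty$. Multiplying $\psi$ and $\alpha$ by a small constant, we may also assume that $\|\psi\|_1,\|\psi'\|_1\le1$. Then $F=f*\psi$ is bounded by $1$, is $1$-Lipschitz in $y$, and satisfies $\|F\|_1\le\|f\|_1$. Set
\[
N=\lceil8k^3/\eps\rceil,\qquad L=\lceil\lambda^{1/N}\rceil,\qquad K=L^k,\qquad\delta=\alpha/12,\qquad\Lambda=2\alpha^{-1}\log K.
\]
In this proof, $C$ denotes constants that depend only on $k$, $N$ and $\psi$. Since $\Lambda\ge2$, every such constant is at most $\Lambda^C$. We will show that
\begin{equation}\label{eq:goal}
\#S\le\Lambda^CK^{4k^2}\|f\|_1.
\end{equation}
This suffices, because $K^{4k^2}=L^{4k^3}\le C\lambda^{\eps/2}$ and $\log K\le C\log\lambda$. An \emph{interval of level $i$} is a set $[nL^{-i},(n+1)L^{-i})\subset[0,1)$ with $n\in\ZZ$.

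\medskip
\noindent{\bf Step 1. Good points.}\\
For $P\in S$, $t\in[0,1)$ and $1\le i\le N$, let $J$ be the interval of level $i+k$ that contains $t$, and define
\[
T_i(P,t)=\int_{-K}^K\Big|\frac1{|J|}\int_JF\Big(s,P(s)+c\,\frac{s-t}{|J|}\Big)ds\Big|^2dc.
\]
Apply Lemma \ref{lem:lines} to $f(s,y+P(s))$, with each such $J$ rescaled to unit length. This gives $\int_0^1T_i(P,t)\,dt\le C\log K$. Let $G_P$ be the set of $t\in[0,1)$ with the following properties.
\begin{enumerate}[(G1)]
\item The average of $F(s,P(s))$ is at least $\alpha/2$ on the interval of each level that contains $t$, and $F(t,P(t))\ge\alpha/2$.
\item $T_i(P,t)\le\Lambda^C$ for $1\le i\le N$.
\item $\|F(t,\cdot)\|_{L^1(\RR)}\le8\alpha^{-1}\|f\|_1$.
\end{enumerate}
We claim that $|G_P|\ge\alpha/4$. Among the intervals of all levels on which the average of $F(s,P(s))$ is less than $\alpha/2$, the maximal ones are disjoint. Together they contribute at most $\alpha/2$ to $\int_0^1F(s,P(s))\,ds$. Since $|F|\le1$, the complement of their union has measure at least $\alpha/2$. Almost every point of this complement satisfies (G1), by Lebesgue's differentiation theorem. By Markov's inequality, each of (G2) and (G3) fails on a set of measure at most $\alpha/8$. This proves the claim.

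\medskip
\noindent{\bf Step 2. A tree of points that are good for many polynomials.}\\
Consider the $q=k^{N+1}$ words $\omega=(\omega_0,\dots,\omega_N)$ with letters in $\{1,\dots,k\}$. We will find points $t_\omega$, a number $\sigma\ge\Lambda^{-C}$, and a set $S'\subset S$ with $\#S'\ge\Lambda^{-C}\#S$, such that $t_\omega\in G_P$ for all $\omega$ and all $P\in S'$, and
\begin{equation}\label{eq:tree}
\sigma L^{-i}\le|t_\omega-t_{\omega'}|\le L^{-i}\qquad\text{if $\omega$ and $\omega'$ first differ in position $i$.}
\end{equation}

We use dependent random choice \cite{FS11}. Start with $[0,1)$. Inside each chosen interval of level $i<N$, choose $k$ intervals of level $i+1$, independently and uniformly, and label them by $\omega_i$. Repeated choices are treated as separate copies. Inside each chosen interval of level $N$, choose $k$ points independently and uniformly, and label them by $\omega_N$. This defines the $t_\omega$.

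Given a chosen interval $J$ of level $i$, the probability that all the points descending from it lie in $G_P$ is at least $(|G_P\cap J|/|J|)^{k^{N+1-i}}$. This is clear for $i=N$, and follows for smaller $i$ by downward induction and Jensen's inequality. So all the $t_\omega$ lie in $G_P$ with probability at least $(\alpha/4)^q$.

If $\omega$ and $\omega'$ first differ in position $i$, then, given their common ancestor of level $i$, the points $t_\omega$ and $t_{\omega'}$ are independent and uniform in it. They violate \eqref{eq:tree} with probability at most $2\sigma$. Hence \eqref{eq:tree} holds for all pairs outside an event of probability at most $q^2\sigma$. Take $\sigma=(\alpha/4)^q/(2q^2)$. For each $P$, with probability at least $\frac12(\alpha/4)^q$, the points satisfy \eqref{eq:tree} and all lie in $G_P$. Some outcome therefore works for at least this proportion of $S$. Fix such an outcome, and let $S'$ be the corresponding set of polynomials.

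\medskip
\noindent{\bf Step 3. Three random variables.}\\
From now on $P$ is a uniformly random element of $S'$. For a word $\omega$ and $i\in\ZZ$, define
\[
Y_i^\omega=\bigg(\Big\lfloor\frac{P^{(j)}(t_\omega)}{K^2L^{ij}\delta}\Big\rfloor\bigg)_{j=0}^k,\qquad
D_i^\omega=\Big\lfloor\frac{P'(t_\omega)}{KL^i\delta}\Big\rfloor,\qquad
Z^\omega=\Big\lfloor\frac{P(t_\omega)}{\delta}\Big\rfloor.
\]
Thus $Y_i^\omega$ describes $P$ within distance $L^{-i}$ of $t_\omega$, up to an error of about $K^2\delta$. We omit $\omega$ when it is fixed. Since $L$ is an integer and $K=L^k$, we have the following relations.
\begin{itemize}
\item $Y_{i-1}$ determines $Y_i$, and their entries with $j=0$ are equal.
\item $D_i$ is the entry of $Y_{i-k}$ with $j=1$.
\item Each value of $Y_i$ is compatible with at most $K^2$ values of $Z$.
\end{itemize}
Write $H$ for Shannon entropy. We will use the chain rule, the fact that further conditioning does not increase entropy, and the bound $H(A\mid B)\le\log n$ when each value of $B$ is compatible with at most $n$ values of $A$.

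\medskip
\noindent{\bf Step 4. The slopes carry little information.}\\
Fix $\omega$, and put $t=t_\omega$. We first show that
\begin{equation}\label{eq:slope}
H(D_i\mid Y_i,Z)\le C\log\Lambda\qquad(1\le i\le N).
\end{equation}
Let $J$ be the interval of level $i+k$ that contains $t$. Its length is $\ell=1/(KL^i)$, so $D_i=\lfloor\ell P'(t)/\delta\rfloor$. Fix $P_0\in S'$, and let $P\in S'$ have the same values of $Y_i$ and $Z$ as $P_0$. Then $R=P-P_0$ satisfies
\[
|R(t)|\le\delta,\qquad\ell^j|R^{(j)}(t)|\le K^{2-j}\delta\quad(1\le j\le k).
\]
The numbers $c$ with $\lfloor(\ell P_0'(t)+c)/\delta\rfloor=D_i(P)$ form an interval of length $\delta$. Each of them satisfies $|c-\ell R'(t)|\le\delta$, and so $|c|\le K$. By Taylor's formula,
\[
\Big|P(s)-P_0(s)-c\,\frac{s-t}{\ell}\Big|\le2\delta+\sum_{j\ge2}\frac{\delta}{j!}\le\frac\alpha4\qquad(s\in J).
\]
By (G1) for $P$ and the Lipschitz bound on $F$, the integrand in $T_i(P_0,t)$ is at least $(\alpha/4)^2$ at every such $c$. Different values of $D_i(P)$ give disjoint intervals of $c$. So, by (G2) for $P_0$, there are at most $16\alpha^{-2}\delta^{-1}T_i(P_0,t)\le\Lambda^C$ such values. This proves \eqref{eq:slope}.

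Next we remove the conditioning on $Z$. Expand $H(D_i,Z\mid Y_i)$ by the chain rule in both orders, and recall that $Y_{i-k}$ determines $(Y_i,D_i)$. We obtain
\begin{align*}
H(D_i\mid Y_i)&=H(D_i\mid Y_i,Z)+H(Z\mid Y_i)-H(Z\mid Y_i,D_i)\\
&\le C\log\Lambda+H(Z\mid Y_i)-H(Z\mid Y_{i-k}).
\end{align*}
The differences on the right telescope, and $0\le H(Z\mid Y_i)\le2\log K$ for all $i\in\ZZ$. Therefore
\begin{equation}\label{eq:telescope}
\sum_{i=1}^NH(D_i^\omega\mid Y_i^\omega)\le2k\log K+C\log\Lambda\qquad\text{for every }\omega.
\end{equation}
The coefficient of $\log K$ here does not depend on $N$.

\medskip
\noindent{\bf Step 5. Slopes at $k$ points determine the next scale.}\\
Fix $\omega$ and $1\le i\le N$. For $1\le\nu\le k$, let $\omega(\nu)$ be the word obtained from $\omega$ by replacing $\omega_i$ with $\nu$. We claim that
\begin{equation}\label{eq:interp}
H(Y_{i-1}^\omega)-H(Y_i^\omega)\le\sum_{\nu=1}^kH\big(D_i^{\omega(\nu)}\mid Y_i^{\omega(\nu)}\big)+C\log\Lambda.
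\end{equation}

Let $R$ be the difference of two elements of $S'$ with the same value of $Y_i^\omega$. Since $|t_{\omega(\nu)}-t_\omega|\le L^{-i}$, Taylor's formula gives $|R^{(j)}(t_{\omega(\nu)})|\le3K^2L^{ij}\delta$ for all $j$. Hence $H(Y_i^{\omega(\nu)}\mid Y_i^\omega)\le C$, and so
\begin{equation}\label{eq:move}
H\big(D_i^{\omega(\nu)}\mid Y_i^\omega\big)\le H\big(D_i^{\omega(\nu)}\mid Y_i^{\omega(\nu)}\big)+C.
\end{equation}

Suppose that the two polynomials also have the same value of $D_i^{\omega(\nu)}$ for every $\nu$. The polynomial $s\mapsto R'(t_\omega+L^{-i}s)$ has degree less than $k$. By \eqref{eq:tree}, it is bounded by $KL^i\delta$ at $k$ points of $[-1,1]$ that are $\sigma$-separated. By Lagrange interpolation, its coefficients are at most $\Lambda^CKL^i\delta$ in absolute value. Since $L^j\le K$ for $j\le k$, it follows that
\[
|R^{(j)}(t_\omega)|\le\Lambda^CKL^{ij}\delta\le\Lambda^CK^2L^{(i-1)j}\delta\qquad(1\le j\le k).
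\]
So each entry of $Y_{i-1}^\omega$ with $j\ge1$ has at most $\Lambda^C$ possible values, while the entry with $j=0$ is part of $Y_i^\omega$. That is,
\begin{equation}\label{eq:lagrange}
H\big(Y_{i-1}^\omega\mid Y_i^\omega,D_i^{\omega(1)},\dots,D_i^{\omega(k)}\big)\le C\log\Lambda.
\end{equation}
The left side of \eqref{eq:interp} equals $H(Y_{i-1}^\omega\mid Y_i^\omega)$. Thus \eqref{eq:interp} follows from \eqref{eq:move}, \eqref{eq:lagrange} and the chain rule.

\medskip
\noindent{\bf Step 6. Conclusion.}\\
Average \eqref{eq:interp} over all words $\omega$, sum over $1\le i\le N$, and apply \eqref{eq:telescope}. We find that some $\omega$ satisfies
\begin{equation}\label{eq:ends}
H(Y_0^\omega)\le H(Y_N^\omega)+2k^2\log K+C\log\Lambda.
\end{equation}

Two polynomials with the same value of $Y_0^\omega$ differ by at most $3K^2\delta\le K^2$ on $[0,1]$. In a normed space of dimension $k+1$, a ball of radius $K^2$ contains at most $(3K^2)^{k+1}$ points of a $1$-separated set. Hence
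\[
\log\#S'=H(P)\le H(Y_0^\omega)+(k+1)\log(3K^2).
\]

At the other end, $|P^{(j)}(t_\omega)|\le C\lambda\le CL^N$ for $j\ge1$. So the entries of $Y_N^\omega$ with $j\ge1$ take at most $C/\delta$ values each. The entry with $j=0$ is determined by $Z^\omega$. If $n$ is a value of $Z^\omega$, then (G1) and the Lipschitz bound give $F(t_\omega,\cdot)\ge\alpha/4$ on $[n\delta,(n+1)\delta)$. By (G3), there are at most $\Lambda^C\|f\|_1$ such $n$. Hence
\[
H(Y_N^\omega)\le\log\|f\|_1+C\log\Lambda.
\]

Insert these two bounds in \eqref{eq:ends}. Since $2k^2+2(k+1)\le4k^2$ and $\#S\le\Lambda^C\#S'$, we obtain \eqref{eq:goal}.\qed

\subsection{From Proposition \ref{prop:count} to Theorem \ref{thm:dim}}
Proposition \ref{prop:count} holds in every degree, so Taylor expansion transfers it to smooth curves.

\begin{proposition}\label{prop:smooth}
Let $X\subset\RR^m$, let $(g_x)_{x\in X}$ have finite type, and let $\eps>0$. There is a constant $C$ such that, for all $\lambda\ge2$, $0<\alpha\le1$ and Borel $f\colon I\times\RR\to[-1,1]$, the set
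\begin{equation}\label{eq:large}
\Big\{x\in X\colon\Big|\int_I(f*\psi_\lambda)(t,g_x(t))\,dt\Big|\ge\alpha\Big\}
\end{equation}
can be covered by at most $C\alpha^{-C}\lambda^{1+\eps}\|f\|_1$ balls of radius $1/\lambda$.
\end{proposition}

\begin{proof}
We may take $I=[0,1]$. With $r$ as in \eqref{eq:type}, choose $k\ge\max(r,2)$ so that $(rm+2)/k\le\eps/2$. Let $C_1$ be a large constant.

Suppose first that $\alpha<C_1\lambda^{-1/k}$. The set $X$ is bounded, by \eqref{eq:type}, so it is covered by $O(\lambda^m)=O(\alpha^{-km})$ balls of radius $1/\lambda$. This is enough, because \eqref{eq:large} is empty unless $\alpha\le\lambda\|\psi\|_\infty\|f\|_1$.

Now let $\alpha\ge C_1\lambda^{-1/k}$, and divide $I$ into $n=\lceil\lambda^{1/k}\rceil$ equal intervals. If $x$ belongs to \eqref{eq:large}, then $\pm(f*\psi_\lambda)(t,g_x(t))$ has average at least $\alpha$ on one of them, for one choice of sign. Fix the sign and the interval $[a,a+1/n]$, and let $X'$ be the corresponding set of $x$. Put $\tilde f(s,y)=\pm f(a+s/n,y/\lambda)$ for $s\in[0,1]$, so that $\|\tilde f\|_1\le n\lambda\|f\|_1$.

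Let $P_x$ be the Taylor polynomial of degree $k$ at $s=0$ of the function $s\mapsto\lambda g_x(a+s/n)$. The remainder on $[0,1]$ is $O(\lambda n^{-k-1})=O(\lambda^{-1/k})$. So, if $C_1$ is large enough,
\[
\int_0^1(\tilde f*\psi)(s,P_x(s))\,ds\ge\alpha/2\qquad(x\in X').
\]
Also $\|P_x'\|_\infty\lesssim\lambda$, and \eqref{eq:type} gives $\|P_x-P_{x'}\|_\infty\gtrsim\lambda n^{-r}|x-x'|$. Apply Proposition \ref{prop:count} to a maximal $1$-separated subset of $\{P_x\colon x\in X'\}$. It follows that $X'$ is covered by at most $C\alpha^{-C}\lambda^{\eps/2}n\lambda\|f\|_1$ balls of radius $O(n^r/\lambda)$. Each of these is covered by $O(n^{rm})$ balls of radius $1/\lambda$. There are $2n$ sets $X'$, and $n^{rm+2}\lesssim\lambda^{\eps/2}$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Fix $\theta,\eps>0$, and let $X_\theta$ be the set of $x$ with $|\{t\in I\colon(t,g_x(t))\in E\}|>\theta$. It suffices to show that $\cH^{1+2\eps}(X_\theta)=0$.

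Choose $\rho\in C_c^\infty(\RR)$ with $\rho\ge0$ and $\int\rho=1$. Put $\rho_\lambda(y)=\lambda\rho(\lambda y)$ and $\psi=\rho-\rho_{1/2}$, so that $\psi_{2^n}=\rho_{2^n}-\rho_{2^{n-1}}$. Let $n_0$ be any positive integer with $\sum_{n>n_0}n^{-2}<\theta/2$. Choose an open set $U\supset E$ with $|U|\le1$ and $2^{n_0}\|\rho\|_\infty|U|<\theta/2$, and define
\[
a_n(x)=\int_I(1_U*\rho_{2^n})(t,g_x(t))\,dt.
\]
Then $a_{n_0}(x)<\theta/2$ for all $x$. Since $U$ is open, $1_U*\rho_{2^n}\to1$ at every point of $E$. By Fatou's lemma, $\liminf_na_n(x)>\theta$ for $x\in X_\theta$. Each $x\in X_\theta$ therefore satisfies $a_n(x)-a_{n-1}(x)\ge n^{-2}$ for some $n>n_0$.

By Proposition \ref{prop:smooth}, the set where this holds for a given $n$ is covered by at most $Cn^{2C}2^{(1+\eps)n}$ balls of radius $2^{-n}$. Here $C$ does not depend on $n_0$ or $U$. So the $(1+2\eps)$-dimensional Hausdorff content of $X_\theta$ is $O(\sum_{n>n_0}n^{2C}2^{-\eps n})$. This tends to $0$ as $n_0\to\infty$.
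\end{proof}

\section{Venetian blinds}\label{sec:blinds}
We next construct a compact planar set that meets every nearly vertical curve, but has null image under each map in a given one-parameter family. We use coordinates $(a,s)$ on the square $D=[-r,r]^2$.

\begin{proposition}\label{prop:blinds}
Let $\varphi\colon I\times D\to\RR$ be smooth, with $\partial_s\varphi\ne0$ everywhere. There are $\eta>0$ and a compact set $G\subset D$ such that:
\begin{enumerate}[(a)]
\item $|\varphi(t,G)|=0$ for every $t\in I$;
\item $G$ meets the curve $\{(h(s),s)\colon|s|\le r\}$ whenever $h\in C^1[-r,r]$ and $|h|,|h'|\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The level curves of $\varphi(t,\cdot)$ have slope $\mu_t=-\partial_a\varphi/\partial_s\varphi$. Let $M\ge1$ bound both $|\mu_t(a,s)|$ and its Lipschitz constant in $(t,a,s)$. Put $\eta=\min(r,1)/(2M)$, and call the curves in (b) \emph{steep}.

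A \emph{$t$-arc} is the graph, over a compact interval, of a solution of $g'(a)=\mu_t(a,g(a))$; we require it to lie in the interior of $D$. Its \emph{width} is the length of the interval. It meets the steep curve defined by $h$ exactly when $h\circ g$ has a fixed point. A \emph{$t$-blind} is a finite collection of $t$-arcs whose union meets every steep curve. The width of a blind is the sum of the widths of its arcs. For each $t$, the $t$-arc through the origin over $[-\eta,\eta]$ is a $t$-blind, since $h\circ g$ maps $[-\eta,\eta]$ to itself.

\medskip
\noindent{\bf Step 1. Turning the slats.}\\
Suppose that an open set $U\subset D$ contains a $t$-blind of width $w$, and that $t'\in I$ satisfies $\tau=|t-t'|>0$. We claim that $U$ contains a $t'$-blind of width $(1+2M^2\tau)w$.

Cut the arcs into short pieces. Let $g$ describe one piece, of width $\ell\le\tau$. Let $\tilde g$ be the solution of $\tilde g'=\mu_{t'}(a,\tilde g)$ that agrees with $g$ at the midpoint of its interval. On that interval $|g-\tilde g|\le M\ell$. Hence $|g'-\tilde g'|\le M\tau+M^2\ell\le2M^2\tau$, and so
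\[
|g-\tilde g|\le\kappa:=M^2\tau\ell.
\]
Replace the piece by the graph of $\tilde g$ over the same interval, lengthened by $\kappa$ at both ends. If the pieces are short enough, then all the new arcs are defined and lie in $U$, because the old blind is a compact subset of $U$. Their total width is $(1+2M^2\tau)w$.

Suppose that a steep curve meets the old piece, so that $h(g(a_0))=a_0$ for some $a_0$. The map $h\circ\tilde g$ is $\frac12$-Lipschitz and moves $a_0$ by at most $\eta\kappa\le\kappa/2$. It therefore maps $[a_0-\kappa,a_0+\kappa]$ to itself, and has a fixed point there. So the new arcs form a $t'$-blind.

\medskip
\noindent{\bf Step 2. Sweeping across $I$.}\\
Let $t_0$ be an endpoint of $I$, and let $U_0\subset D$ be an open set that contains a $t_0$-blind of width $w$. Let $t_0,\dots,t_n$ be equally spaced, with $t_n$ the other endpoint. We construct $t_i$-blinds $G_i$ and open sets $U_i$, for $1\le i\le n$, such that $G_i\subset U_i\subset\overline{U_i}\subset U_{i-1}$.

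Step 1 provides $G_i\subset U_{i-1}$, of width $(1+2M^2|I|/n)^iw\le Cw$. Here and below, $C$ depends only on $\varphi$ and $I$. Along a $t_i$-arc we have
\[
\frac d{da}\varphi(t,a,g(a))=(\mu_{t_i}-\mu_t)\,\partial_s\varphi=O(|t-t_i|).
\]
So, for $t$ between $t_{i-1}$ and $t_i$, the images of the arcs of $G_i$ under $\varphi(t,\cdot)$ are intervals of total length at most $Cw/n$. There are finitely many arcs, and $\varphi$ is Lipschitz. Hence a sufficiently small neighbourhood $U_i$ of $G_i$ satisfies $|\varphi(t,\overline{U_i})|\le2Cw/n$ for all these $t$.

The sets $U_i$ decrease, so $|\varphi(t,\overline{U_n})|\le2Cw/n$ for all $t\in I$. We can make this bound as small as we like by taking $n$ large.

\medskip
\noindent{\bf Step 3. Passing to the limit.}\\
The set $U_n$ again contains a blind belonging to an endpoint of $I$, so we can repeat Step 2, sweeping back and forth. This gives a decreasing sequence of compact sets $A_j\subset D$, each meeting every steep curve, with $|\varphi(t,A_j)|\le1/j$ for all $t\in I$. Their intersection $G$ satisfies (a). It satisfies (b) because steep curves are compact.
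\end{proof}

\section{Tame geometry and pieces of constant rank}\label{sec:tame}
In this section, \emph{definable} means definable in the structure $\RR_{\mathrm{an}}$. The definable sets include all semialgebraic sets and the graphs of analytic functions restricted to compact boxes. Any set described by a first-order formula in terms of definable sets is definable. We use one theorem about them, analytic cell decomposition \cite[\S4.2]{DM96}, in the following form: \emph{every definable set is a finite disjoint union of definable embedded analytic submanifolds.}

It follows that a definable null set $A\subset\RR^2$ has null closure. Indeed, $A$ is a finite union of submanifolds of dimension at most $1$, so it is nowhere dense. Then $\overline A$ is definable and has empty interior, so it too is such a union.

\begin{lemma}\label{lem:pieces}
Let $W'$ be a bounded open box with $\overline{W'}\subset W$. There are a closed null set $\cN\subset\RR^2$ and countably many analytic maps $\iota_\nu(z,v)=(z,U_\nu(z,v))$, from non-empty open subsets of $\RR^2\times\RR^{d_\nu}$ to $W'$, with the following properties. Their images cover $W'\setminus\pi^{-1}(\cN)$, and each function $\gamma_\nu(t,z,v)=\gamma(t,\iota_\nu(z,v))$ has constant point rank and constant curve rank.
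\end{lemma}

\begin{proof}
Let $M\subset W'$ be a definable analytic submanifold, and let $p\in M$. Consider three linear maps: the restriction of $\pi$ to $T_pM$; the map $\xi\mapsto\partial_\xi\gamma(\cdot,p)$ on $T_pM$; and the restriction of the latter to $T_pM\cap\ker\pi$. Their ranks are definable functions of $p$. Partition $M$ according to the values of these ranks, and decompose each part into finitely many definable analytic submanifolds. Those of dimension $\dim M$ are open in $M$, so their own three ranks are constant. The others have smaller dimension, and we repeat the procedure on them. Starting from $M=W'$, we arrive at a finite partition of $W'$ into definable analytic submanifolds on which all three ranks are constant.

If $\pi$ has rank less than $2$ on such a piece $M$, then $\pi(M)$ is a definable null set. Let $\cN$ be the union of the closures of these finitely many sets. On each remaining piece, $\pi$ is a submersion. The piece is therefore covered by countably many analytic parameterizations of the form $(z,v)\mapsto(z,U_\nu(z,v))$. The curve rank and point rank of $\gamma_\nu$ are the second and third ranks above.
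\end{proof}

\section{Point rank, curve rank, and a normal form}\label{sec:normal}
When the ranks are constant, a curve can be labelled locally by its heights above $m_c$ fixed points of $I$. The next lemma describes which labels are assigned to a given $z$.

\begin{lemma}\label{lem:normal}
Assume the hypothesis of Theorem \ref{thm:ranks}, and put $e=m_c-m_p\in\{0,1,2\}$. Every point of $W$ has an open neighbourhood $W_0$ with an analytic submersion $(z,u)\mapsto(z,v)$ from $W_0$ onto a product of open boxes $B\times B'\subset\RR^2\times\RR^{m_p}$, such that
\begin{equation}\label{eq:normal}
\gamma(t,z,u)=\phi(t,x(z,v)),\qquad x(z,v)=(h(z,v),v)\in\RR^e\times\RR^{m_p}.
\end{equation}
Here $h$ and $\phi$ are analytic, and:
\begin{enumerate}[(a)]
\item $D_zh$ has rank $e$ everywhere, so $x(z,v)$ is a submersion onto an open set $\Omega\subset\RR^{m_c}$;
\item there are $t_1,\dots,t_{m_c}\in I$ with $\phi(t_i,x)=x_i$ for all $x\in\Omega$.
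\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p_0\in W$; everything below takes place near $p_0$. The functions $\partial_\xi\gamma(\cdot,p_0)$, $\xi\in\RR^{2+d}$, form a space of dimension $m_c$. Choose $t_1,\dots,t_{m_c}\in I$ so that evaluation at these points is injective on this space. Then the map $x(p)=(\gamma(t_i,p))_{i=1}^{m_c}$ is a submersion. The kernel of $Dx(p)$ contains $\{\xi\colon\partial_\xi\gamma(\cdot,p)\equiv0\}$. Both spaces have codimension $m_c$, so they are equal. Hence each $\gamma(t,\cdot)$ is locally constant on the fibers of $x$. In submersion coordinates, this says that $\gamma(t,p)=\phi(t,x(p))$ with $\phi$ analytic. Property (b) holds by construction.

The equality of kernels also shows that $D_ux$ has rank $m_p$ everywhere. Reorder the $t_i$ so that the last $m_p$ components of $x$, which we call $v$, satisfy $\operatorname{rank}D_uv=m_p$. Then $(z,u)\mapsto(z,v)$ is a submersion, and $\ker D_uv=\ker D_ux$. So $x$ is locally constant on the fibers of this submersion; that is, $x=(h(z,v),v)$ with $h$ analytic. Since $x$ is a submersion, $D_zh$ has rank $e$. Finally, let $W_0$ be the local preimage of a small box $B\times B'$.
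\end{proof}

\section{Proof of Theorem \ref{thm:ranks}}\label{sec:ranks}
Countably many of the neighbourhoods $W_0$ from Lemma \ref{lem:normal} cover $W$. Every assertion of the theorem holds for $W$ once it holds for each of them. So we assume that $W=W_0$, and write $\beta_x$ for the graph of $\phi(\cdot,x)$. We will use several times that the preimage of a null set under a submersion is null.

We begin with curve reuse. By Lemma \ref{lem:normal}(b), different points $x=(x',v)$ of $\Omega$ give different curves. Therefore
\[
\beta_x^*=\{z\in B\colon h(z,v)=x'\},
\]
which is a non-empty submanifold of dimension $2-e$. If $e=2$, no curve is reused. If $e=0$, there is massive curve reuse. If $e=1$, there is no massive curve reuse, and each $\beta=\beta_{z,u}$ is locally reused near $(z,u)$. Indeed, the map $(z,u)\mapsto(z,v)$ is open, so $\pi(\hat\beta\cap W^\circ)$ contains an arc of $\beta^*$ for every neighbourhood $W^\circ$ of $(z,u)$.

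It remains to prove the statements about Nikodym sets and foliations.

\subsection{Case (A)}
Fix $(t_0,x_0)\in I\times\Omega$. Suppose that $\partial_t^j\partial_\xi\phi(t_0,x_0)=0$ for all $j\ge0$. Then $\partial_\xi\phi(\cdot,x_0)\equiv0$ by analyticity, and so $\xi=0$ by Lemma \ref{lem:normal}(b). Hence, for some $r$, the map $x\mapsto(\partial_t^j\phi(t,x))_{j=0}^r$ has injective differential at $(t,x)=(t_0,x_0)$. By continuity of the differential, $g_x=\phi(\cdot,x)$ satisfies \eqref{eq:type} for $t$ in a small interval around $t_0$ in $I$, and for $x,x'$ in a small ball around $x_0$.

Thus $I\times\Omega$ is covered by countably many products of an interval and a ball on which the family has finite type. Let $E$ be a Borel null set. By Theorem \ref{thm:dim}, the set
\begin{equation}\label{eq:OmegaE}
\Omega_E=\{x\in\Omega\colon\cH^1(\beta_x\cap E)>0\}
\end{equation}
has Hausdorff dimension at most $1$. Since $e=2$, the map $x(z,v)$ is a local diffeomorphism. So the preimage of $\Omega_E$ has dimension at most $1$, and so does the projection of this preimage to the $z$-plane. That projection is $\cF^\gamma(E)$.

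\subsection{Case (B)(i)}
Here $x=h(z)$ is a scalar. For each $x$, the analytic function $\partial_x\phi(\cdot,x)$ equals $1$ at $t_1$, so it has finitely many zeros in $I$. Consider the set of $(t,x)$ with $t$ interior to $I$ and $\partial_x\phi(t,x)\ne0$. Cover it by countably many closed discs, each having a neighbourhood on which $\Phi(t,x)=(t,\phi(t,x))$ is a diffeomorphism. On each neighbourhood, push the vector field $\partial_t$ forward by $\Phi$, and multiply it by a cutoff that equals $1$ on the image of the disc. The resulting vector fields cover every $\beta_x$.

If $E$ is a Borel null set, the same discs show that $\Phi^{-1}(E)$ is null. By Fubini's theorem, the set $\Omega_E$ in \eqref{eq:OmegaE} is null. Hence so is $\cF^\gamma(E)=h^{-1}(\Omega_E)$.

\subsection{Case (B)(ii)}
Now $h$ is scalar, $m_c\ge2$, and $x_2=v_1$.

\medskip
\noindent{\bf Step 1. Foliations.}\\
For each $x$, the analytic functions $\partial_{x_1}\phi(\cdot,x)$ and $\partial_{x_2}\phi(\cdot,x)$ are linearly independent, by Lemma \ref{lem:normal}(b). Their ratio is not constant on any interval, so their Wronskian has finitely many zeros in $I$. Hence the map $(t,x)\mapsto(t,\phi(t,x),\partial_t\phi(t,x))$ is a submersion outside a relatively closed null set.

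Let $\cV$ be a countable set of smooth vector fields. Let $\Sigma$ be the set of $(t,y,c)\in\RR^3$ such that some member of $\cV$ is a non-zero multiple of $(1,c)$ at $(t,y)$. This Borel set contains only countably many points above each $(t,y)$, so it is null. Its preimage in $I\times\Omega$ is then null as well. By Fubini's theorem, for almost every $x$ the curve $\beta_x$ is not covered by $\cV$. The same is then true of $\beta_{x(z,v)}$ for almost every $(z,v)$. Since local reuse holds at every point, $Q^\gamma(\cV)$ contains almost all of $B$.

\medskip
\noindent{\bf Step 2. A Nikodym set.}\\
Fix $(z_0,v_0)\in B\times B'$. For small $a$ and $s$, put $v(s)=v_0+(s,0,\dots,0)$ and
\[
\varphi(t,a,s)=\phi\big(t,\,h(z_0,v(s))+a,\,v(s)\big),\qquad h_z(s)=h(z,v(s))-h(z_0,v(s)).
\]
By Lemma \ref{lem:normal}(b), $\partial_s\varphi=1$ when $t=t_2$. So $\partial_s\varphi\ne0$ on $I'\times[-r,r]^2$, for some compact interval $I'\subset I$ of positive length and some small $r>0$. Let $\eta$ and $G$ be given by Proposition \ref{prop:blinds}, and define
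\[
E=\{(t,\varphi(t,a,s))\colon t\in I',\ (a,s)\in G\}.
\]
This set is compact, and it is null by Fubini's theorem.

If $z$ is close enough to $z_0$, then $|h_z|,|h_z'|\le\eta$ on $[-r,r]$. Hence $(h_z(s),s)\in G$ for some $s$. Since $\varphi(t,h_z(s),s)=\phi(t,x(z,v(s)))$, it follows from \eqref{eq:normal} that $E$ contains the part of some curve $\beta_{z,u}$ lying above $I'$. Thus $\cF^\gamma(E)$ contains a neighbourhood of $z_0$.

\subsection{Case (C)}
We have seen that $|\beta^*|>0$ for some curve $\beta$. This curve is itself a null set, and $\cF^\gamma(\beta)\supset\beta^*$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Cover $W$ by countably many bounded open boxes $W_j$ whose closures lie in $W$, and apply Lemma \ref{lem:pieces} to each. We obtain closed null sets $\cN_j$ and a countable collection of functions $\gamma_\nu$ to which Theorem \ref{thm:ranks} applies.

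The maps $\iota_\nu$ are continuous, and they preserve both $z$ and the curve. So if some $\gamma_\nu$ admits Nikodym sets, has massive curve reuse, or has local curve reuse not covered by foliations, then $\Gamma$ has the same property. In particular, if some $\gamma_\nu$ falls under Case (B)(ii) or (C), then both sides of the equivalence in Theorem \ref{thm:main} are true.

Suppose instead that every $\gamma_\nu$ falls under Case (A) or (B)(i). We show that both sides are false. For a Borel null set $E$, the set
\[
\cF^\gamma(E)\subset\bigcup_j\cN_j\cup\bigcup_\nu\cF^{\gamma_\nu}(E)
\]
is null. So $\Gamma$ does not admit Nikodym sets. Taking $E$ to be a curve shows that there is no massive curve reuse.

Let $\cV$ be a countable set of vector fields that covers all curves of all the $\gamma_\nu$ in Case (B)(i). Suppose that $\beta=\beta_{z,u}$ is locally reused near $(z,u)$, and that $z\notin\bigcup_j\cN_j$. Choose $j$ with $(z,u)\in W_j$. Then $W^\circ=W_j\setminus\pi^{-1}(\cN_j)$ is an open neighbourhood of $(z,u)$, so $\cH^1(\pi(\hat\beta\cap W^\circ))>0$. The images of the maps $\iota_\nu$ cover $W^\circ$, so $\beta$ is a reused curve of some $\gamma_\nu$. That function cannot fall under Case (A), and therefore $\beta$ is covered by $\cV$. We conclude that $Q^\gamma(\cV)\subset\bigcup_j\cN_j$ is null. Hence $\Gamma$ does not have local curve reuse not covered by foliations.\qed

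\appendix
\section{The cinematic maximal function}\label{sec:max}
The proofs above use no maximal function estimate. For completeness, we explain how Proposition \ref{prop:smooth} takes the place of decoupling in \cite[Theorem 1.1]{Source}.

Let $\gamma$ now be merely smooth. Assume the cinematic curvature condition: for each $t\in I$, the map $(z,u)\mapsto(\partial_t^j\gamma(t,z,u))_{j=0}^{d+1}$ has invertible differential on $W$. For a compact set $W'\subset W$, put
\[
Mf(z)=\sup_{u\colon(z,u)\in W'}\Big|\int_If(t,\gamma(t,z,u))\,dt\Big|,
\]
with $Mf=0$ outside $\pi(W')$. The theorem in question states that $M$ is bounded on $L^p(\RR^2)$ for $p>d+2$ when $d\ge2$. (For $d=1$ it restates the earlier bound for $p>2$ from \cite{MSS92}.)

By compactness, we may assume that $I$ is short and that $W'$ is a small cube. The family then has finite type, with $r=d+1$. Take $\rho$ and $\psi$ as in the proof of Theorem \ref{thm:dim}. Apply Proposition \ref{prop:smooth} with $\eps=1/2$, and project the balls to the $z$-plane. For every Borel set $A\subset\RR^2$, we get
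\[
\big|\{z\colon M(1_A*\psi_\lambda)(z)>\alpha\}\big|\le C\alpha^{-C}\lambda^{-1/2}|A|\qquad(0<\alpha\le1).
\]
Also $M(1_A*\psi_\lambda)\lesssim1$. Hence $f\mapsto M(f*\psi_\lambda)$ has restricted weak type $(p,p)$ for all $p\ge C$, uniformly in $\lambda$, when the target carries the measure $\lambda^{1/2}dz$. By the Marcinkiewicz theorem,
\begin{equation}\label{eq:decay}
\|M(f*\psi_\lambda)\|_p\lesssim\lambda^{-1/(2p)}\|f\|_p\qquad(C<p<\infty).
\end{equation}
Write $f=f*\rho+\sum_{n\ge1}f*\psi_{2^n}$. The first term is handled by H\"older's inequality, so \eqref{eq:decay} already shows that $M$ is bounded for large $p$.

To reach every $p>d+2$, one quotes Zahl's theorem \cite[Theorem 1.5]{Zah26}, exactly as in \cite[\S2.5]{Source}. It implies that the maximal average of $|f|$ over the $\lambda^{-1}$-neighbourhoods of the curves has $L^{d+2}$ norm $O_\eps(\lambda^\eps\|f\|_{d+2})$ for every $\eps>0$. This maximal average dominates $M(f*\psi_\lambda)$ up to constants. Interpolation with \eqref{eq:decay} gives a negative power of $\lambda$ for each $d+2<p<\infty$, and we can sum over $\lambda=2^n$ as before. We do not recover the explicit range $p\ge(d+1)(d+2)$ in the local smoothing estimate \cite[Theorem 2.1]{Source}. That range plays no role in the characterization.

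\end{document}
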